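\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ah}{\bar a}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of the optimal corrector estimates]{A short proof of the optimal corrector estimates in stochastic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the optimal estimates of Armstrong, Kuusi and Mourrat for the first-order correctors of an elliptic equation whose coefficients have a finite range of dependence. A Nash-type differential inequality yields a slow rate of homogenization, and one application of Gronwall's lemma turns it into the optimal rate. No earlier result of quantitative homogenization is used. We also show that the stochastic integrability originally stated for the energy density fails in dimensions two and three, and we prove a corrected estimate there.
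\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary of main results}

This paper gives a new proof of the main estimates of Armstrong, Kuusi and Mourrat \cite[Theorem~1]{AKM} on the first-order correctors of the operator $-\nabla\cdot a\nabla$ in $\R^d$, $d\ge2$. The random field $a$ takes values in the symmetric matrices with spectrum in $[1,\Lambda]$, is $\Z^d$-stationary, and has range of dependence one. The corrector $\phi_e$ in the direction $e$ is determined up to a constant by the requirements that
\[
-\nabla\cdot a(e+\nabla\phi_e)=0\quad\text{in }\R^d
\]
and that $\nabla\phi_e$ be stationary, square integrable and of mean zero. The homogenized matrix is given by $\ah e:=\E\int_{[0,1]^d}a(e+\nabla\phi_e)$, and $\Phi(x,t)$ is the heat kernel of $\nabla\cdot\ah\nabla$. As in \cite{AKM}, we abbreviate $\int_{\Phi_r}f:=\int_{\R^d}f(x)\Phi(x,r^2)\,dx$ and write
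\[
X\le\O_s(\theta)\quad\text{if}\quad \E\big[\exp\big((\theta^{-1}X_+)^s\big)\big]\le2 .
\]
A bound by a sum of two such symbols means a bound by a sum of two such random variables.

\begin{theorem}[Optimal corrector estimates]\label{t.main}
There is $\varepsilon(d,\Lambda)>0$ with the following property. For every $s\in(0,2)$ there is $C(s,d,\Lambda)<\infty$ such that, for all $r\ge1$ and $|e|=1$,
\begin{align}
\Big|\int_{\Phi_r}\nabla\phi_e\Big|&\le\O_s(Cr^{-d/2}),\label{e.grad}\\
\Big|\int_{\Phi_r}a(e+\nabla\phi_e)-\ah e\Big|&\le\O_s(Cr^{-d/2}),\label{e.flux}\\
\Big|\int_{\Phi_r}\tfrac12(e+\nabla\phi_e)\cdot a(e+\nabla\phi_e)-\tfrac12e\cdot\ah e\Big|&\le\O_s(Cr^{-d/2})+\O_{s/2}(Cr^{-d}).\label{e.energy}
\end{align}
The last term in \eqref{e.energy} can be omitted if $s<\frac d2+\varepsilon$, and so for every $s<2$ if $d\ge4$. Furthermore, for $r\ge2$,
\begin{equation}\label{e.osc}
\Big(\fint_{B_r}|\phi_e-(\phi_e)_{B_r}|^2\Big)^{1/2}\le
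\begin{cases}
\O_s(C\log^{1/2}r)&\text{if }d=2,\\
\O_\sigma(C(\sigma,d,\Lambda))\ \text{ for every }\sigma\in(0,d)&\text{if }d>2,
\end{cases}
\end{equation}
and for $d>2$ the corrector itself can be chosen $\Z^d$-stationary.
\end{theorem}

This differs from \cite[Theorem~1]{AKM} in two places. The bound \eqref{e.osc} for $d>2$ is stronger, since it is stated there only for some $\sigma>2$. The bound \eqref{e.energy} is weaker when $d\in\{2,3\}$, since it is stated there without its last term for all $s<2$. That statement is false, as the next result shows.

\begin{theorem}[Tails of the energy density]\label{t.counter}
Let $s>\frac d2$. There are $\Lambda<\infty$ and a law satisfying the assumptions above such that, for every $K>0$,
\[
\E\Big[\exp\Big(\Big(K^{-1}\int_{B_1}|e_1+\nabla\phi_{e_1}|^2\Big)^{s}\Big)\Big]=\infty .
\]
In particular, for this law the left side of \eqref{e.energy} with $e=e_1$ is not $\O_s(K)$ for any $r\ge1$ and any $K$.
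\end{theorem}

Thus, among the exponents $s<2$, Theorem~\ref{t.main} gives the original energy estimate for exactly those for which it holds for all $\Lambda$. The correction concerns only the far tails. By \eqref{e.interp} below, the minimum of $1$ and the left side of \eqref{e.energy} is $\O_s(Cr^{-d/2})$ for every $s<2$, in every dimension.

\smallskip

The proof of Theorem~\ref{t.main} uses the flow $\partial_t\psi=\nabla\cdot a(e+\nabla\psi)$, $\psi(0)=0$, which converges to the corrector. Up to exponentially small errors, $\psi(t,x)$ depends only on the coefficients within a distance of order $\sqrt t$ from $x$. The theorem follows once we know that $u:=\partial_t\psi$ has size $t^{-1/2-d/4}$. We prove this in three steps.
\begin{enumerate}
\item Let $D(t)$ be the mean energy of $\nabla\psi(t)-\nabla\phi_e$. Locality gives $D\lesssim-tD'\,|\log D|^{d+2}$ for small $D$. Hence $D$ decays faster than every power of $\log t$.
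\item By the div-curl computation, $(a-\ah)\nabla u$ is then weakly smaller than $\nabla u$, by a factor $\omega(t)$ with the same kind of decay.
\item Duhamel's formula for the homogenized heat equation gives $N(T)\le C+\int_1^T\omega(t)N(t)\frac{dt}t$, where $N$ is the size of $t^{1/2+d/4}u$. Since $\int_1^\infty\omega(t)\frac{dt}t<\infty$, the function $N$ is bounded.
\end{enumerate}

\subsection{Background and comparison to previous works}

Yurinskii \cite{Y} obtained the first, suboptimal, rates in stochastic homogenization. Optimal scalings were first reached under spectral gap assumptions by Gloria and Otto \cite{GO11} and by Gloria, Neukamm and Otto \cite{GNO}. A finite range of dependence is not known to imply such inequalities, and we know of two approaches in that setting.

The first is the renormalization argument of \cite{AKM}, reorganized in \cite[Chapter~4]{book} and \cite[Chapter~7]{AK}. It starts from the algebraic rate of Armstrong and Smart \cite{AS}, which is proved with subadditive quantities. From this it builds a large-scale regularity theory, and then it improves the exponent repeatedly.

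The second, due to Gloria and Otto \cite{GO}, is the closest to ours. The flow $\psi$, and the use of its approximate locality to produce stochastic cancellations, are taken from that paper; the flow appears earlier in \cite{Mou,GNO}. Our Proposition~\ref{p.decay} is a version of their semigroup decay estimate. Their proof is anchored by compactness for $H$-convergence. It passes through massive correctors, a massive flux corrector with an auxiliary field, an inner regularity estimate, and a comparison of the heterogeneous and homogenized propagators.

None of these constructions is needed below. What is new is the direct proof of a rate in step (1), and the observation that this slow rate closes a single linear inequality at the optimal scaling. A rate that beats logarithms also lets us localize crudely, at the scale $\sqrt t\log t$. Beyond energy estimates and the existence of the corrector, the only outside inputs are the De Giorgi--Nash--Moser estimate and the standard bound for sums of independent variables.

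Several smaller ideas are borrowed. Step (1) is in the spirit of Nash's argument \cite{Nash} and of Schonbek's Fourier splitting \cite{Sch}. The field $(a-\ah)\nabla u$ is the time derivative of a finite-time version of the homogenization commutator of \cite{DGO,GO}. The variable $\delta_\ell$ in Section~\ref{s.base} is a variant of the coarse-graining errors of \cite{AS,AKM,AK}, and we estimate it by the method of Murat and Tartar \cite{T}. The last step for $d=2$ adapts the multiscale Poincar\'e inequality of \cite{AKM}. Theorem~\ref{t.counter} uses Meyers' singular solution \cite{Me} in the form of Schulgasser's neutral sphere \cite{Sg}. Planting a bad configuration to limit stochastic integrability is a known device; see \cite[Chapter~3]{book}.

Unlike \cite{GO}, we use that the equation is scalar and symmetric, as is assumed in \cite{AKM}. We do not revisit the other results of \cite{AKM}, on the quantity $J$ and on scaling limits.

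\subsection{Outline of the paper}

Section~\ref{s.notation} fixes the notation, and Section~\ref{s.local} treats locality. Steps (1) and (2) are prepared in Section~\ref{s.base} and combined with step (3) in Section~\ref{s.decay}. Theorem~\ref{t.main} is deduced in Section~\ref{s.final}. Section~\ref{s.counter} proves Theorem~\ref{t.counter}; nothing else depends on it.

\section{Assumptions and notation}\label{s.notation}

\subsection{Assumptions}

Let $\Omega$ be the set of measurable fields $a$ of symmetric matrices on $\R^d$ with $I\le a\le\Lambda I$. For a Borel set $U$, let $\F(U)$ be generated by the maps $a\mapsto\int_Ua\zeta$ with $\zeta\in C_c^\infty(\R^d)$. We fix a probability measure $\P$ on $\F(\R^d)$ such that
\begin{enumerate}
\item[(P1)] translations by vectors of $\Z^d$ preserve $\P$;
\item[(P2)] $\F(U)$ and $\F(V)$ are independent whenever $\operatorname{dist}(U,V)\ge1$.
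\end{enumerate}

\subsection{General notation}

The constants $C,c>0$ depend on $d$, $\Lambda$ and the exponents in play, and may change from line to line. In the same way, for $t\ge1$,
\[
\omega(t)\quad\text{stands for}\quad C\exp\big(-c(\log t)^{1/(d+3)}\big)
\]
with varying $C$ and $c$. Each of $t^{-c}$, $\omega(t^c)$, $\omega(t)^{1/2}$ and $\omega(t)\log^C(2t)$ is therefore bounded by $\omega(t)$, and $\int_1^\infty\omega(t)\frac{dt}t\le C$.

Let $\underline L^p(B)$ be the $L^p$ space of normalized Lebesgue measure on $B$. Put $\rho_t(x):=t^{-d/2}e^{-|x|/\sqrt t}$ and
\[
H_tf:=\Phi(\cdot,t)*f,\qquad A_rf(x):=\|f\|_{\underline L^2(B_r(x))},\qquad M_tf:=(\rho_t*|f|^2)^{1/2}.
\]
For each fixed $\kappa>0$ we have $t^{k/2}|\nabla^k\Phi(\cdot,\kappa t)|\le C(\kappa,k)\rho_t$. Since $\rho_t$ varies by a bounded factor on the scale $\sqrt t$,
\begin{equation}\label{e.cover}
cM_tf\le M_t(A_rf)\le CM_tf\qquad\text{for }0<r\le2\sqrt t .
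\end{equation}

A field $f(x,a)$ is \emph{stationary} if $f(x+z,a)=f(x,a(\cdot+z))$ for $z\in\Z^d$. For such fields we set
\[
\la f\ra:=\E\int_{[0,1]^d}f,\qquad\|f\|:=\la|f|^2\ra^{1/2}.
\]
This norm is invariant under all translations of $\R^d$. Hence $\|A_rf\|=\|f\|$ and $\|g*f\|\le\|g\|_{L^1}\|f\|$. Also $\la\nabla\cdot f\ra=0$ when $f$ and $\nabla\cdot f$ are integrable, so we may integrate by parts inside $\la\cdot\ra$.

Fix a unit vector $e$, and write $\phi:=\phi_e$ and $q_\infty:=a(e+\nabla\phi)$. The classical construction of the corrector by the Lax--Milgram lemma \cite[Chapter~7]{JKO} gives $\|\nabla\phi\|\le C$, shows that $\ah$ is symmetric with $I\le\ah\le\Lambda I$, and gives
\begin{equation}\label{e.orth}
\la W\cdot q_\infty\ra=0\quad\text{for every stationary gradient field $W$ with $\la W\ra=0$, $\|W\|<\infty$.}
\end{equation}

\subsection{Notation for random variables}

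For $s>0$, a random variable $X$ and a random field $f$, let
\[
[X]_s:=\sup_{p\ge2}p^{-1/s}\,\E[|X|^p]^{1/p},\qquad[f]_s:=\sup_{x\in\R^d}[f(x)]_s .
\]
This is a norm, nondecreasing in $s$. Expanding the exponential shows that $[X]_s\le\theta$ implies $|X|\le\O_s(C\theta)$. Minkowski's inequality gives
\[
\Big[\int X\,d\mu\Big]_s\le\int[X]_s\,d\mu,\qquad\Big[\Big(\int X^2\,d\mu\Big)^{1/2}\Big]_s^2\le\int[X]_s^2\,d\mu,
\]
and we use these without comment. By H\"older's inequality,
\begin{equation}\label{e.holder}
[XY]_s\le C[X]_{s_1}[Y]_{s_2}\quad\big(\tfrac1s=\tfrac1{s_1}+\tfrac1{s_2}\big),\qquad[|X|^\nu]_{s/\nu}\le C[X]_s^\nu\quad(\nu\ge1).
\end{equation}
If $|X|\le1$, then $\E[|X|^p]^{1/p}\le\E[|X|^p]^{\nu/p}$ for $\nu\in(0,1]$, so
\begin{equation}\label{e.interp}
|X|\le1,\ 0<\nu\le1\quad\Longrightarrow\quad[X]_{s/\nu}\le[X]_s^{\nu}.
\end{equation}
Finally, for $s\in(1,2]$ and independent centered variables $X_i$,
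\begin{equation}\label{e.sum}
\Big[\sum_iX_i\Big]_s^2\le C\sum_i[X_i]_s^2 .
\end{equation}
To see this standard fact, recall that for centered $X$ the bound $[X]_s\le\theta$ is equivalent, up to a constant factor in $\theta$, to $\log\E e^{\lambda X}\le|\lambda\theta|^2+|\lambda\theta|^{s/(s-1)}$ for all $\lambda\in\R$. These bounds add, and $s/(s-1)\ge2$.

\section{Locality and stochastic cancellations}\label{s.local}

\subsection{The parabolic flow}

We begin with the form of the De Giorgi--Nash--Moser estimate that we need.

\begin{lemma}\label{l.interior}
There is $\alpha(d,\Lambda)\in(0,1)$ such that the following holds. Let $t>0$, let $v$ solve $\partial_tv=\nabla\cdot a\nabla v$ in $(0,\infty)\times B_{2\sqrt t}(x)$, and set
\[
m:=\Big(\fint_{t/2}^t\fint_{B_{2\sqrt t}(x)}v^2\Big)^{1/2},\qquad v_k:=t^k(\partial_t^kv)(t,\cdot).
\]
Then, for $k\in\{0,1,2\}$ and $0<r\le\sqrt t$,
\[
\sup_{B_{\sqrt t}(x)}|v_k|\le Cm,\qquad\osc_{B_r(x)}v_k+rA_r\nabla v_k(x)\le C\big(r/\sqrt t\big)^\alpha m .
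\]
\end{lemma}

\begin{proof}
The field $a$ is symmetric and independent of time. Testing with $\zeta^2v$ and $\zeta^2\partial_tv$, for cutoffs $\zeta$, therefore bounds the $L^2$ mean of $t\partial_tv$ on any fixed smaller cylinder by $Cm$. Since $\partial_tv$ is again a solution, this can be repeated. The local boundedness and H\"older estimates \cite{Nash,Mos} now give the bounds on the supremum and the oscillation, also for $k=3$ and on balls $\frac32$ times larger. The gradient bound follows from Caccioppoli's inequality for the elliptic equation $\nabla\cdot a\nabla v_k=t^{-1}v_{k+1}$.
\end{proof}

For every $a\in\Omega$, let $\psi$ be the solution of
\[
\partial_t\psi=\nabla\cdot a(e+\nabla\psi)\quad\text{in }(0,\infty)\times\R^d,\qquad\psi(0)=0 .
\]
This problem is well posed in $L^2(e^{-|x|/R}dx)$ for every $R>0$, by the energy estimate \eqref{e.weighted} below. By uniqueness, $\psi(t)$ is stationary. We set
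\[
u:=\partial_t\psi,\qquad q(t):=a(e+\nabla\psi(t)),\qquad\text{so that}\qquad u=\nabla\cdot q,\quad\partial_tu=\nabla\cdot a\nabla u .
\]

\begin{definition}
A stationary field $f$, defined for all $a\in\Omega$, is \emph{$t$-local in $L^p$} if, whenever $x\in\R^d$, $\lambda\ge1$ and $a,a'\in\Omega$ agree in $B_{\lambda\sqrt t}(x)$,
\[
\|f(\cdot,a)\|_{\underline L^p(B_{\sqrt t}(x))}\le C,\qquad\|f(\cdot,a)-f(\cdot,a')\|_{\underline L^p(B_{\sqrt t}(x))}\le Ce^{-c\lambda}.
\]
The constants are understood to be independent of $t$. For $p=\infty$ we mean pointwise bounds.
\end{definition}

Multiplication by $a$ preserves locality, and a product of two fields that are $t$-local in $L^2$ is $t$-local in $L^1$. If $f$ is $t$-local in $L^1$ and $\kappa>0$ is fixed, then $H_{\kappa t}f$ is $t$-local in $L^\infty$. For the last claim, split the convolution at distance $\frac12\lambda\sqrt t$ from $x$, and use the second bound inside and the first outside.

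\begin{lemma}\label{l.local}
For $t>0$ and $k\in\{0,1,2\}$, the field $t^{k-1/2}\partial_t^k\psi(t)$ is $t$-local in $L^\infty$, and $t^k\nabla\partial_t^k\psi(t)$ is $t$-local in $L^2$.
\end{lemma}

\begin{proof}
Suppose that $\partial_tw-\nabla\cdot a\nabla w=\nabla\cdot f$ and $w(0)=0$. Test with $\rho_t(x-\cdot)w$, and use $|\nabla\rho_t|\le t^{-1/2}\rho_t$ and Gronwall's lemma. This gives, at every point $x$,
\begin{equation}\label{e.weighted}
\sup_{\tau\le t}(M_tw(\tau))^2+\int_0^t(M_t\nabla w)^2\le C\int_0^t(M_tf)^2 .
\end{equation}
For $w=\psi$ and $f=ae$ the right side is at most $Ct$. Lemma~\ref{l.interior}, applied to $e\cdot(\cdot-x)+\psi$, gives the required uniform bounds.

Now let $a=a'$ in $B_{\lambda\sqrt t}(x)$. By the uniform bounds we may assume $\lambda\ge2$. Take $w=\psi-\psi'$, where $\psi'$ corresponds to $a'$, so that $f=(a-a')(e+\nabla\psi')$. This $f$ vanishes in $B_{\lambda\sqrt t}(x)$, and outside that ball $\rho_t(x-\cdot)\le Ce^{-\lambda/2}\rho_{4t}(x-\cdot)$. By \eqref{e.weighted} for $\psi'$ at time $4t$, the right side of \eqref{e.weighted} for $w$ is at most $Ce^{-\lambda/2}t$. Since $w$ solves the homogeneous equation in $B_{2\sqrt t}(x)$, Lemma~\ref{l.interior} finishes the proof.
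\end{proof}

\subsection{Averages of local fields}

The next lemma is our only use of (P2).

\begin{lemma}\label{l.clt}
Let $\|\cdot\|_*$ be either $\|\cdot\|$ or $[\,\cdot\,]_s$ with $s\in(1,2]$. Let $t\ge1$ and let $X$ be $t$-local in $L^\infty$. Then, for $k\in\{0,1,2\}$, $\tau>0$ and $\lambda\ge1$,
\[
\big\|\nabla^kH_\tau(X-\la X\ra)\big\|_*\le C\tau^{-k/2}(t/\tau)^{d/4}\big(\lambda^{d/2}\|X\|_*+e^{-c\lambda}\big).
\]
\end{lemma}

\begin{proof}
Let $g:=\nabla^k\Phi(\cdot,\tau)$. Then $\|g\|_{L^1}\le C\tau^{-k/2}$ and $\|g\|_{L^2}\le C\tau^{-k/2-d/4}$. The first bound settles the case $\tau\le t$, so assume $\tau\ge t$. The function $\E X$ is periodic with mean $\la X\ra$, and its Fourier series gives $|g*(\E X-\la X\ra)|\le Ce^{-c\tau}\|X\|_*$. It remains to estimate $g*(X-\E X)$.

\emph{Step 1.} Let $L\ge1$, and let $Y$ be a bounded stationary field such that $Y(y)$ is $\F(B_L(y))$-measurable for each $y$. Tile $\R^d$ by cubes $Q$ of side $3L$ and sort them by parity into $2^d$ classes. Within a class, the variables $\int_Qg(x-y)(Y-\E Y)(y)\,dy$ are independent. By \eqref{e.sum} and the Cauchy--Schwarz inequality on each cube,
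\[
[g*(Y-\E Y)(x)]_s^2\le CL^d\int|g(x-y)|^2[Y(y)]_s^2\,dy .
\]
The same holds with the $L^2(\P)$ norm in place of $[\,\cdot\,]_s$. Taking the supremum in $x$, or the integral over $[0,1]^d$, we get
\begin{equation}\label{e.exact}
\|g*(Y-\E Y)\|_*\le CL^{d/2}\|g\|_{L^2}\|Y\|_* .
\end{equation}

\emph{Step 2.} Put $L_j:=2^j\lambda\sqrt t$. Let $X_j(x)$ be the value of $X(x)$ when $a$ is replaced by $I$ outside $B_{L_j}(x)$. Then $X_j$ is stationary and $|X-X_j|\le Ce^{-c2^j\lambda}$. Apply \eqref{e.exact} to each term of $X=X_0+\sum_{j\ge1}(X_j-X_{j-1})$:
\[
\|g*(X-\E X)\|_*\le Ct^{d/4}\|g\|_{L^2}\Big(\lambda^{d/2}\|X\|_*+\sum_{j\ge0}(2^j\lambda)^{d/2}e^{-c2^j\lambda}\Big).
\]
The last sum is at most $Ce^{-c\lambda}$.
\end{proof}

\section{The base case}\label{s.base}

In this section we obtain a slow rate of homogenization in mean square. Set
\[
W(t):=\nabla\psi(t)-\nabla\phi,\qquad D(t):=\la W(t)\cdot aW(t)\ra .
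\]
Then $\|W\|^2\le D\le C$ and $aW=q(t)-q_\infty$. By \eqref{e.orth} and an integration by parts,
\begin{equation}\label{e.D}
D(t)=\la W(t)\cdot q(t)\ra,\qquad D'(t)=2\la\nabla u(t)\cdot q(t)\ra=-2\|u(t)\|^2 .
\end{equation}
Lemma~\ref{l.clt} with $X=H_tq(t)$ and $\lambda=1$ gives, since $d\ge2$,
\begin{equation}\label{e.qav}
\|H_\tau q(t)-\la q(t)\ra\|\le C(t/\tau)^{1/2}\qquad\text{for }t\ge1,\ \tau\ge2t .
\end{equation}

\begin{proposition}\label{p.base}
For every $t\ge1$, we have $D(t)\le\omega(t)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We bound $D$ in terms of $\theta:=\sqrt t\,\|u(t)\|$. Fix $t$ and drop it from the notation. As $W$ is curl-free, $\la W_i\partial_j\zeta\ra=\la W_j\partial_i\zeta\ra$ for stationary $\zeta$ with $\|\zeta\|+\|\nabla\zeta\|<\infty$. Therefore, summing over repeated indices and using $\nabla\cdot q=u$,
\[
\partial_h\la W\cdot H_hq\ra=\la W_i\,\ah_{jk}\partial_j\partial_kH_hq_i\ra=\la W\cdot\ah\nabla H_hu\ra .
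\]
Integrate over $0<h<\tau$. Using \eqref{e.D}, $\la W\ra=0$ and $\|W\|\le D^{1/2}$, we find
\[
D^{1/2}\le\|H_\tau q-\la q\ra\|+\Lambda\int_0^\tau\|\nabla H_hu\|\,dh .
\]
Let $\lambda\ge1$ and $\tau:=2e^\lambda t$. By \eqref{e.qav}, the first term is at most $Ce^{-\lambda/2}$. The times $h\le t$ contribute at most $C\theta$, because $\|\nabla H_hu\|\le Ch^{-1/2}\|u\|$. For $h\ge t$, Lemma~\ref{l.clt} with $X=\sqrt t\,u$ and $d\ge2$ gives
\[
\|\nabla H_hu\|\le Ch^{-1}(\lambda^{d/2}\theta+e^{-c\lambda}).
\]
Altogether,
\begin{equation}\label{e.nash}
D^{1/2}\le C\lambda^{1+d/2}\theta+Ce^{-c\lambda}\qquad\text{for every }\lambda\ge1 .
\end{equation}

\emph{Step 2.} We integrate this inequality. Since $D$ is nonincreasing, we need only consider the interval on which $D>0$. Write $D=C_1e^{-y}$, with $C_1$ so large that $y\ge1$. Taking for $\lambda$ a large multiple of $y$ makes the last term of \eqref{e.nash} at most $\frac12D^{1/2}$. Hence $D\le Cy^{d+2}\theta^2$. By \eqref{e.D} we have $\theta^2=\frac12tDy'$, so $y^{d+2}y'\ge c/t$. Thus $y(t)^{d+3}\ge c\log t$, which is the claim.
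\end{proof}

Next we store this information in a random variable that is bounded and exactly local. Fix a nonnegative $\eta\in C_c^\infty(B_1)$ of integral one, and let $\eta_\ell:=\ell^{-d}\eta(\cdot/\ell)$. For $\ell\ge1$, define $\delta_\ell(x)$ as the least number such that
\begin{equation}\label{e.delta}
\big|\eta_\ell*\big((a-\ah)\nabla v\big)\big|(x)\le\delta_\ell(x)\big(A_\ell\nabla v+\ell A_\ell(\nabla\cdot a\nabla v)\big)(x)
\end{equation}
for all $v\in H^1(B_\ell(x))$ with $\nabla\cdot a\nabla v\in L^2(B_\ell(x))$. The field $\delta_\ell$ is stationary and bounded by $C$. Parametrizing $v$ by its boundary values and its right-hand side, taken from countable dense sets, shows that $\delta_\ell(x)$ is $\F(B_\ell(x))$-measurable. In particular, $\delta_\ell^2$ is $\ell^2$-local in $L^\infty$.

\begin{lemma}\label{l.delta}
For every $\ell\ge1$, we have $\|\delta_\ell\|\le\omega(\ell)$.
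\end{lemma}

\begin{proof}
Take $t:=\ell$, $\tau:=2\ell^{3/2}$ and $\zeta:=\eta_\ell(x-\cdot)$. Normalize $v$ so that it has mean zero in $B_\ell(x)$ and the factor multiplying $\delta_\ell(x)$ in \eqref{e.delta} is at most $1$. Then $A_\ell v(x)\le C\ell$ by Poincar\'e's inequality. With $f:=q_\infty-\ah e$, the symmetry of $a$ and $\ah$ gives
\[
e\cdot(a-\ah)\nabla v=W(t)\cdot a\nabla v-\nabla\psi(t)\cdot a\nabla v+f\cdot\nabla v .
\]
We integrate each term against $\zeta$. The first is bounded by $CA_\ell W(t)(x)$. The second equals $\int\psi(t)(\nabla\zeta\cdot a\nabla v+\zeta\,\nabla\cdot a\nabla v)$, so it is bounded by $C\sqrt t/\ell$.

For the third, write $f_i=H_\tau f_i-\nabla\cdot S_i$ with $S_i:=\int_0^\tau\ah\nabla H_hf_i\,dh$. Note that $\|S\|\le C\sqrt\tau$. Since $\nabla\cdot f=0$,
\[
\int\zeta f\cdot\nabla v=-\int v\nabla\zeta\cdot f=-\int v\nabla\zeta\cdot H_\tau f-\sum_i\int\nabla(v\,\partial_i\zeta)\cdot S_i ,
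\]
which is bounded by $C(A_\ell H_\tau f+\ell^{-1}A_\ell S)(x)$. Also $\|H_\tau f\|\le C(t/\tau)^{1/2}+C\|W(t)\|$ by \eqref{e.qav}.

None of these bounds depends on $v$. Summing over $e$ in a basis and applying Proposition~\ref{p.base}, we obtain $\|\delta_\ell\|\le\omega(\ell)+C\ell^{-1/4}$.
\end{proof}

\section{Optimal decay of the flow}\label{s.decay}

The goal of this section is the following estimate.

\begin{proposition}\label{p.decay}
For every $s\in(1,2)$ and $t>0$, we have $[u(t)]_s\le Ct^{-1/2-d/4}$.
\end{proposition}

Fix $s\in(1,2)$, and define
\[
N(T):=1+\sup_{0<t\le T}t^{1/2+d/4}[u(t)]_s,\qquad Z(t):=tM_t\nabla u(t)+t^{3/2}M_t\partial_tu(t).
\]
By Lemma~\ref{l.local}, $N$ is finite, $N(1)\le C$ and $Z\le C$. When Lemma~\ref{l.interior} is applied to $v=u$, the mean $m$ satisfies $[m]_s\le Ct^{-1/2-d/4}N(t)$. That lemma and \eqref{e.cover} thus give
\begin{equation}\label{e.Z}
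[Z(t)]_s\le Ct^{-d/4}N(t)
\end{equation}
and
\[
[u(t,x)-u(t,y)]_s\le C\big(|x-y|/\sqrt t\big)^\alpha t^{-1/2-d/4}N(t).
\]
For $|x-y|\ge\sqrt t$ the last bound is just the triangle inequality. Integrating it against $\Phi(x-y,2\kappa t)$, we can fix $\kappa\in(0,\frac12]$ so small that, for all $t>0$,
\begin{equation}\label{e.absorb}
[u(t)-H_{2\kappa t}u(t)]_s\le\tfrac12t^{-1/2-d/4}N(t).
\end{equation}
It is therefore enough to control heat kernel averages of $u$.

We will use Lemma~\ref{l.clt} in the following form. Let $t\ge1$, $K\ge1$, $k\in\{0,1,2\}$ and $\tau\ge2\kappa t$. If $f$ is $t$-local in $L^1$, then
\begin{equation}\label{e.clt}
[H_{\kappa t}f]_s\le K\omega(t)t^{-d/4}\quad\Longrightarrow\quad[\nabla^kH_\tau(f-\la f\ra)]_s\le K\omega(t)\tau^{-k/2-d/4}.
\end{equation}
Indeed, write $H_\tau=H_{\tau-\kappa t}H_{\kappa t}$ and apply the lemma to $X=H_{\kappa t}f$, with $\lambda$ a large multiple of $\log(2t)$. The factor $\lambda^{d/2}$ is absorbed by $\omega$. For $t=1$, the hypothesis of \eqref{e.clt} holds automatically with $K=1$.

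\subsection{The commutator}

Let $F(t):=(a-\ah)\nabla u(t)$. By Lemma~\ref{l.local}, the field $tF(t)$ is $t$-local in $L^2$.

\begin{lemma}\label{l.F}
For $t\ge1$, $\tau\ge2\kappa t$ and $k\in\{0,1,2\}$,
\[
[\nabla^kH_\tau(F(t)-\la F(t)\ra)]_s\le\tau^{-k/2-d/4}\,\frac{\omega(t)N(t)}t .
\]
\end{lemma}

\begin{proof}
By \eqref{e.clt}, it suffices to show that $[tH_{\kappa t}F(t)]_s\le\omega(t)t^{-d/4}N(t)$. Let $\ell:=t^\gamma$, where $\gamma\in(0,\frac14]$ is chosen below.

Split $F=\eta_\ell*F+(F-\eta_\ell*F)$. For the first part, use \eqref{e.delta} with $v=u(t)$, the Cauchy--Schwarz inequality and \eqref{e.cover}. For the second, use $|\Phi(\cdot,\kappa t)-\eta_\ell*\Phi(\cdot,\kappa t)|\le C\ell t^{-1/2}\rho_t$. We get
\[
t|H_{\kappa t}F(t)|\le C\big((H_{\kappa t}\delta_\ell^2)^{1/2}+\ell t^{-1/2}\big)Z(t).
\]
Let $V:=|H_{\kappa t}(\delta_\ell^2-\la\delta_\ell^2\ra)|$, so that $(H_{\kappa t}\delta_\ell^2)^{1/2}\le\|\delta_\ell\|+V^{1/2}$. According as $\ell^2V\le1$ or not, $V^{1/2}$ is at most $\ell^{-1}$ or at most $(\ell^2V)^{2/s}$. By Lemma~\ref{l.delta} and $Z\le C$, it follows that
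\[
t|H_{\kappa t}F(t)|\le\omega(t)Z(t)+C(\ell^2V)^{2/s}.
\]
The first term is controlled by \eqref{e.Z}. For the second, Lemma~\ref{l.clt} applied to the $\ell^2$-local field $\delta_\ell^2$, with $\lambda=1$, gives $[V]_2\le C\ell^{d/2}t^{-d/4}$. Hence, by \eqref{e.holder},
\[
\big[(\ell^2V)^{2/s}\big]_s\le C\big(\ell^{2+d/2}t^{-d/4}\big)^{2/s}\le Ct^{-d/4-\gamma},
\]
provided that $\gamma(s,d)$ is small enough. This is possible because $s<2$.
\end{proof}

\subsection{The Gronwall argument}

\begin{proof}[Proof of Proposition~\ref{p.decay}]
We have $\partial_tu-\nabla\cdot\ah\nabla u=\nabla\cdot F$ and $u(1)=\nabla\cdot q(1)$. For $T\ge1$ and $\tau\ge2\kappa T$, Duhamel's formula gives
\[
H_\tau u(T)=\nabla\cdot H_{\tau+T-1}q(1)+\int_1^T\nabla\cdot H_{\tau+T-t}F(t)\,dt .
\]
The divergence removes the constants $\la q(1)\ra$ and $\la F(t)\ra$. So \eqref{e.clt} for $q(1)$ and Lemma~\ref{l.F} yield, for $k\in\{0,1\}$,
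\begin{equation}\label{e.duhamel}
[\nabla^kH_\tau u(T)]_s\le C\tau^{-(k+1)/2-d/4}\Big(1+\int_1^T\omega(t)N(t)\,\frac{dt}t\Big).
\end{equation}
Take $k=0$ and $\tau=2\kappa T$, add \eqref{e.absorb}, and pass to the supremum over earlier times. We obtain
\[
N(T)\le\tfrac12N(T)+C+\int_1^T\omega(t)N(t)\,\frac{dt}t .
\]
Since $N(T)<\infty$ and $\int_1^\infty\omega(t)\frac{dt}t\le C$, Gronwall's lemma gives $N\le C$.
\end{proof}

\section{Optimal estimates on the correctors}\label{s.final}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We may assume that $s\in(1,2)$. The plan is to compare $\phi$ with $\psi(r^2)$.

\smallskip
\emph{Step 1. Times larger than $r^2$.} Let $\sigma>0$ and $\beta\in(0,\frac d2]$ satisfy $\beta\sigma<d$. Use Proposition~\ref{p.decay} with an exponent in $(1,2)$ larger than $2\beta\sigma/d$. Since $\sqrt t\,u$ is bounded, \eqref{e.interp} with $\nu=2\beta/d$ gives
\begin{equation}\label{e.usigma}
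[u(t)]_\sigma\le Ct^{-(1+\beta)/2}\qquad\text{for all }t>0 .
\end{equation}
By Lemma~\ref{l.interior} and \eqref{e.cover}, $[M_{r^2}\nabla u(t)]_\sigma\le Cr^{\alpha-1}t^{-(1+\alpha+\beta)/2}$ for $t\ge r^2$. By Proposition~\ref{p.base}, $\nabla\phi-\nabla\psi(r^2)=\int_{r^2}^\infty\nabla u$. Therefore $Y:=M_{r^2}(\nabla\phi-\nabla\psi(r^2))$ satisfies
\begin{equation}\label{e.Y}
[Y]_\sigma\le Cr^{-\beta}\qquad\text{if }1-\alpha<\beta\le\tfrac d2\text{ and }\beta\sigma<d .
\end{equation}
In particular, $[Y]_s\le Cr^{-d/2}$.

\smallskip
\emph{Step 2. Times smaller than $r^2$.} Let $\mathcal E(t):=\frac12(e+\nabla\psi(t))\cdot q(t)$, and let $\Gamma(f):=[H_{r^2}(f-\la f\ra)]_s$. We claim that
\begin{equation}\label{e.Gamma}
\Gamma(\nabla\psi(r^2))+\Gamma(q(r^2))+\Gamma(\mathcal E(r^2))\le Cr^{-d/2}.
\end{equation}
At time $1$ the three fields are $1$-local in $L^1$, so they satisfy this bound by \eqref{e.clt}. Their time derivatives are
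\[
\partial_t\nabla\psi=\nabla u,\qquad\partial_tq=\ah\nabla u+F,\qquad\partial_t\mathcal E=e\cdot\partial_tq+G,\quad\text{where }G:=\nabla\psi\cdot a\nabla u .
\]
For $1\le t\le r^2$, \eqref{e.duhamel} and Lemma~\ref{l.F}, with $N\le C$, give
\[
\Gamma(\nabla u(t))\le Cr^{-2-d/2},\qquad\Gamma(F(t))\le r^{-d/2}\omega(t)/t .
\]
The field $tG(t)$ is $t$-local in $L^1$, and $G=\nabla\cdot(\psi\,a\nabla u)-\psi\,\partial_tu$. Hence
\[
t|H_{\kappa t}G(t)|\le Ct^{-1/2}\big(M_t\psi(t)\big)Z(t).
\]
Choose $s_1\in(s,2)$, and define $s_2$ by $\frac1s=\frac1{s_1}+\frac1{s_2}$. By \eqref{e.Z} and Proposition~\ref{p.decay}, $[Z(t)]_{s_1}\le Ct^{-d/4}$. Integrating \eqref{e.usigma} with $\sigma=s_2$ and a small $\beta$ gives $[t^{-1/2}\psi(t)]_{s_2}\le Ct^{-\beta/2}$. By \eqref{e.holder} and \eqref{e.clt}, we get $\Gamma(G(t))\le r^{-d/2}\omega(t)/t$ as well. Integration over $1\le t\le r^2$ proves \eqref{e.Gamma}.

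\smallskip
\emph{Step 3. Gradient, flux and energy.} Let $\mathcal E_\infty:=\frac12(e+\nabla\phi)\cdot q_\infty$. Since $M_{r^2}\nabla\psi(r^2)\le C$,
\[
|H_{r^2}(\nabla\phi-\nabla\psi(r^2))|+|H_{r^2}(q_\infty-q(r^2))|\le CY,\qquad|H_{r^2}(\mathcal E_\infty-\mathcal E(r^2))|\le C(Y+Y^2).
\]
The fields $\nabla\phi$, $q_\infty$ and $\mathcal E_\infty$ have means $0$, $\ah e$ and $\frac12e\cdot\ah e$. These differ from the means of the fields in \eqref{e.Gamma} by at most $C\|W(r^2)\|\le C[Y]_s\le Cr^{-d/2}$. As $[Y^2]_{s/2}\le Cr^{-d}$, we obtain \eqref{e.grad}, \eqref{e.flux} and \eqref{e.energy}.

Now let $\varepsilon:=\alpha$ and suppose that $s<\frac d2+\varepsilon$. Then $2s(1-\alpha)<d$, so we can choose $\beta$ with $\max\{1-\alpha,\frac d4\}<\beta<\frac d{2s}$. By \eqref{e.Y} with $\sigma=2s$,
\[
[Y^2]_s\le C[Y]_{2s}^2\le Cr^{-2\beta}\le Cr^{-d/2}.
\]
So the last term of \eqref{e.energy} can be omitted in this case.

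\smallskip
\emph{Step 4. The oscillation for $d>2$.} Given $\sigma<d$, we can take $\beta>1$ in \eqref{e.usigma}. Together with $|u|\le Ct^{-1/2}$, this gives $\int_0^\infty[u(t)]_\sigma\,dt\le C$. Thus $\psi(t)$ converges to a stationary field $\psi(\infty)$ with $[\psi(\infty)]_\sigma\le C$. Its gradient is $\nabla\phi$, by Proposition~\ref{p.base}. The bound $[A_r\psi(\infty)]_\sigma\le C$ now gives \eqref{e.osc}.

\smallskip
\emph{Step 5. The oscillation for $d=2$.} Put $T:=r^2$ and $w(t):=\psi(t+T)-\psi(t)=\int_t^{t+T}u$. Then $\partial_tw=\nabla\cdot a\nabla w$. Testing with $\rho_T(x-\cdot)w$ gives
\[
-\partial_t(M_Tw)^2\le C(M_T\nabla w)^2+T^{-1}(M_Tw)^2,
\]
and therefore
\[
(M_Tw(1))^2\le C(M_Tw(T))^2+C\int_1^T(M_T\nabla w(t))^2\,dt .
\]
Proposition~\ref{p.decay} reads $[u(t)]_s\le C/t$, so $[w(T)]_s\le C$. With Lemma~\ref{l.interior} and \eqref{e.cover}, it also gives $[M_T\nabla u(t)]_s\le Ct^{-3/2}$ for $t\le2T$. Hence $[M_T\nabla w(t)]_s^2\le C/t$ for $t\le T$, and we conclude that $[M_Tw(1)]_s^2\le C\log T$.

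Finally, $|w(1)-\psi(T)|\le C$. By Poincar\'e's inequality, the left side of \eqref{e.osc} is at most $CM_T\psi(T)(0)+CrY(0)$. Since $[rY]_s\le C$, the proof is complete.
\end{proof}

\section{The tails of the energy density}\label{s.counter}

\begin{proof}[Proof of Theorem~\ref{t.counter}]
Choose $\theta\in(0,1)$ with $2s(1-\theta)>d$, and let $e=e_1$. We construct a field with spectrum in $[\theta,\theta^{-1}]$. Dividing it by $\theta$ does not change the corrector and gives $\Lambda=\theta^{-2}$.

\smallskip
\emph{Step 1. The law.} Write $\hat x:=x/|x|$. For each integer $R\ge2$, define in $B_R$
\[
b_R:=\frac1\theta\,\hat x\otimes\hat x+\frac{\theta+d-2}{d-1}\,(I-\hat x\otimes\hat x),\qquad v_R:=R^{1-\theta}|x|^{\theta}\hat x_1 ,
\]
and set $b_R:=I$ and $v_R:=x_1$ outside $B_R$. A function $f(|x|)\hat x_1$ solves $\nabla\cdot b_R\nabla v=0$ in $B_R\setminus\{0\}$ exactly when $f$ is a combination of $|x|^\theta$ and $|x|^{2-d-\theta}$. Only the first has finite energy near $0$. Both $v_R$ and its normal flux are continuous across $\partial B_R$, so $\nabla\cdot b_R\nabla v_R=0$ in $\R^d$.

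Tile $\R^d$ by the cubic cells of the lattice $d^{-1}\Z^d$, which have diameter less than $1$. Fill the cells independently, as follows. With probability $1-p$, put $a=I$. Otherwise, draw $R\ge2$ with probability proportional to $R^{-2}$, draw uniformly one of the $(2dR)^d$ cells of $Q_R:=[-R,R)^d$, and use a translate of the restriction of $b_R$ to that cell. This law satisfies (P1) and (P2). The event $E_R:=\{a=b_R\text{ in }Q_R\}$ satisfies
\[
\P[E_R]\ge\exp(-C(p)R^d\log R).
\]
Also, \eqref{e.orth} gives $\la\nabla\phi\cdot a\nabla\phi\ra=\la\nabla\phi\cdot(I-a)e\ra$, so $\|\nabla\phi\|^2\le C\|a-I\|^2\le Cp$. Here and in Step 2, $C$ does not depend on $p$ or $R$.

\smallskip
\emph{Step 2. The corrector on $E_R$.} Let $\tilde a$ equal $b_R$ in $Q_R$ and $a$ elsewhere. Its law is $\P[\,\cdot\,|E_R]$. Let $\tilde\psi$ and $\tilde\phi$ be its flow and its corrector. The difference $\tilde\psi-\psi$ solves the parabolic equation for $\tilde a$ with zero initial data and source $\nabla\cdot((\tilde a-a)(e+\nabla\psi))$, which is supported in $\overline{Q_R}$. The energy estimate gives
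\[
\fint_0^T\E\int_{\R^d}|\nabla\tilde\psi-\nabla\psi|^2\le CR^d .
\]
Since $\P[E_R]>0$, Proposition~\ref{p.base} shows that both gradients converge in $L^2(\P;L^2(B))$ for each ball $B$. Letting $T\to\infty$, we see that $\nabla\tilde\phi-\nabla\phi\in L^2(\R^d)$ almost surely.

Put $w:=x_1+\tilde\phi$ and $z:=w-v_R-\phi$. Then $\nabla z\in L^2(\R^d)$ and $-\nabla\cdot\tilde a\nabla z=\nabla\cdot g$, where
\[
g:=\tilde a(\nabla v_R+\nabla\phi)-a(e+\nabla\phi)-b_R\nabla v_R+e=\big((b_R-a)\nabla\phi+(I-a)e\big)\mathbf 1_{Q_R}.
\]
Every gradient in $L^2(\R^d)$ is an $L^2$ limit of gradients of test functions, so we may test with $z$. This yields
\[
\E\int_{B_R}|\nabla(w-v_R)|^2\le C\,\E\int_{Q_R}\big(|g|^2+|\nabla\phi|^2\big)\le CpR^d .
\]

Let $\Pi$ be the orthogonal projection, on each sphere about the origin, onto the spherical harmonic $\hat x_1$. It is symmetric for the Dirichlet forms of $I$ and of $b_R$ on balls centered at $0$. Hence $\Pi w$ is a finite-energy solution for $b_R$ in $B_R$, and so $\Pi w=\mu v_R$ there for some random number $\mu$. Since $\int_{B_R}|\nabla v_R|^2=cR^d$, the last display gives $\E[(\mu-1)^2]\le Cp$. Fix $p$ so small that $\mu\ge\frac12$ with probability at least $\frac12$, for every $R$. On that event,
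\[
\int_{B_1}|\nabla w|^2\ge\mu^2\int_{B_1}|\nabla v_R|^2\ge cR^{2(1-\theta)} .
\]

\smallskip
\emph{Step 3. The conclusion.} We have shown that, for every $R\ge2$,
\[
\P\Big[\int_{B_1}|e+\nabla\phi|^2\ge cR^{2(1-\theta)}\Big]\ge\tfrac12\P[E_R]\ge\tfrac12\exp(-CR^d\log R).
\]
As $2s(1-\theta)>d$, the expectation in the theorem is infinite. The last assertion of the theorem follows because $\Phi(\cdot,r^2)$ is bounded below on $B_1$ and the energy density is at least $\frac12|e+\nabla\phi|^2$.
\end{proof}

\end{document}
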